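\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}

\renewcommand{\L}{\mathcal L}
\newcommand{\C}{\mathbb C}
\newcommand{\prom}{\hat\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[The spectrum of the promotion Markov chain]
{The spectrum of the promotion Markov chain on an arbitrary poset}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ayyer, Klee, and Schilling found the eigenvalues of the promotion Markov chain
on the linear extensions of a rooted forest. We extend their theorem to all
finite posets. The characteristic polynomial factors over the upper sets, the
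exponents are generalized derangement numbers, and the roots of each factor are
found by solving one equation at each node of a canonical rooted forest of
blocks. For series-parallel posets and for posets with a least element, we
determine all composition factors of the underlying representation and show
that the eigenvalues are expressible by radicals exactly when no block has more
than five linear extensions. For rooted forests with positive weights, we prove
that the transition matrix is diagonalizable and give a formula for its powers.
\end{abstract}

\maketitle

\section{Introduction}

Promotion is a bijection on the set $\L(P)$ of linear extensions of a finite
poset $P$ which goes back to Sch\"utzenberger~\cite{Sch}; see~\cite{St} for a
survey. Ayyer, Klee, and Schilling~\cite{AKS1} turned it into a Markov chain by
starting the promotion at the element $i\in P$ with probability $x_i$. For an
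antichain this is the Tsetlin library. Its eigenvalues were found
in~\cite{Do,KR,Ph} and later explained through hyperplane arrangements and left
regular bands~\cite{BHR,BD,Br}.

The main theorem of~\cite{AKS1} concerns rooted forests, in which each element
is covered by at most one other. It states that the transition matrix satisfies
\begin{equation}\label{eq.AKS}
 \det(\lambda-M_P)=\prod_{S}(\lambda-x_S)^{d_S},\qquad x_S=\sum_{i\in S}x_i,
\end{equation}
where $S$ runs over the upper sets of $P$ and $d_S$ is a derangement number in
the sense of Brown~\cite{Br}. The proof uses $\mathcal R$-trivial monoids, a
method developed further in~\cite{ASST}. Small posets which are not forests
were tabulated in~\cite{AKS2}. The closest later work is that of Poznanovi\'c
and Stasikelis~\cite{PS}. They computed the eigenvalues when each component of
$P$ is the ordinal sum of a rooted forest and of antichains of size at most
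two, and these eigenvalues are again linear in the $x_i$. In other directions,
a $q$-analogue for unions of chains appears in~\cite{ABGS}, and Wang~\cite{W}
proved $O(n\log n)$ mixing for every $n$-element poset when the weights are
equal.

Here we remove the hypothesis on $P$ from~\eqref{eq.AKS}. Join two incomparable
elements if they have a common lower bound, and call the components of the
resulting graph blocks. The blocks of any poset form a rooted forest, and $P$
is itself a rooted forest precisely when all blocks are points. We show
that~\eqref{eq.AKS} holds for every $P$, with explicit exponents, once
$\lambda-x_S$ is replaced by a polynomial whose roots are computed block by
block (see Theorems~\ref{thm.main} and~\ref{thm.blocks}).

We then ask whether one can do better. We answer this in two ways for
series-parallel posets, a class containing all posets of~\cite{PS}, and for
posets with a least element, such as lattices and Young diagrams. First, we
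find the finest block triangular form of $M_P$ in a basis independent of the
weights (see Theorem~\ref{thm.composition}). Second, we decide when the
eigenvalues can be written in radicals (see Theorem~\ref{thm.radicals}). For a
Young diagram this happens if and only if there are at most five standard
tableaux. Finally, we strengthen~\eqref{eq.AKS} for rooted forests to a full
spectral decomposition (see Theorem~\ref{thm.forest}). For the Tsetlin library,
a formula for the powers of the transition matrix is due to Fill~\cite{Fi}.

Some of our tools have precedents. We group linear extensions into commutation
classes in the sense of Cartier and Foata~\cite{CF}. A filtration by adjacent
transpositions was used for shuffles by Grinberg and Lafreni\`ere~\cite{GL},
and eigenvectors were built from kernels of smaller shuffles by Dieker and
Saliola~\cite{DS}. Simplicity of the sum-zero module of a transformation monoid
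is studied in general in~\cite{SS}.

Section~\ref{sec.blocks} introduces the blocks. Section~\ref{sec.main} states
the results and proves the factorization. Composition factors are treated in
Section~\ref{sec.composition}, radicals in Section~\ref{sec.radicals}, and
rooted forests in Section~\ref{sec.forest}. Section~\ref{sec.outlook} gives
counterexamples to two natural strengthenings and says what remains open.

\section{Extended promotion and blocks}\label{sec.blocks}

\subsection{Extended promotion}
Let $P$ be a poset with $n$ elements. Subsets carry the induced order, and
$P-m$ means $P\setminus\{m\}$. We write $+$ for disjoint union, $\oplus$ for
ordinal sum, and $[k]$ for a chain of size $k$. Linear extensions are words,
and $e(P)=|\L(P)|$. Concatenation of words and the restriction $\pi|_X$ to a
subset $X$ are extended linearly.

All operators act on the right. The involution $\tau_j$ exchanges the letters
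in positions $j$ and $j+1$ if they are incomparable, and does nothing
otherwise. \textbf{Promotion} is $\partial=\tau_1\cdots\tau_{n-1}$, and
\textbf{extended promotion} is
\[
 \pi\prom_i=\pi\tau_j\cdots\tau_{n-1}\qquad\text{where }\pi_j=i.
\]
On a word in a subset of $P$, these operators are computed in that subposet.
We put $M_P=\sum_{i\in P}x_i\prom_i$, acting on $\C\L(P)$. Its matrix is the
transpose of the one in~\cite{AKS1}.

The \textbf{promotion chain} of $i$ in $\pi$ is $i=i_0\prec\dots\prec i_r$,
where $i_{s+1}$ is the first letter above $i_s$ and $i_r$ is maximal. One gets
$\pi\prom_i$ by deleting the place of $i_0$, writing $i_s$ in the place of
$i_{s+1}$ for $s<r$, and appending $i_r$.

\begin{lem}\label{lem.basic}\leavevmode
\begin{enumerate}[\rm(a)]
\item Let $m$ be maximal. Then $\pi\prom_m=(\pi|_{P-m})m$. If $n\ge2$,
$\sigma\in\L(P-m)$, and $\theta$ is $\partial$ or $\prom_i$ with $i\ne m$, then
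$(\sigma m)\theta=((\sigma\theta)m)\tau_{n-1}$.
\item Every $\partial$-orbit contains a word starting with any given minimal
element, and a word ending with any given maximal element.
\item Reversal of words carries the operators $\partial$ and $\prom_i$ of the
dual poset $P^*$ to the operators $\partial^{-1}$ and $\prom_i\partial^{-1}$
of $P$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) is immediate. For (b), $\partial$ moves a minimal element one step to
the left unless it is first, and $\partial^{-1}$ moves a maximal element one
step to the right unless it is last. Part (c) follows from
$\tau_j\cdots\tau_{n-1}\partial^{-1}=\tau_{j-1}\cdots\tau_1$.
\end{proof}

\subsection{Linked elements}
Two elements are \textbf{linked} if they have a common lower bound in $P$. In
particular, comparable elements are linked. Let $\Gamma(P)$ be the graph on $P$
whose edges are the linked incomparable pairs. A linear extension orients every
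edge. Let $\Omega(P)$ be the set of orientations obtained in this way, and put
$o(P)=|\Omega(P)|$. For a subset $X$, the objects $\Gamma(X)$ and $\Omega(X)$
are formed with lower bounds in $X$. For lower sets this makes no difference.

Let $J_k\subseteq\C\L(P)$ be spanned by the differences $u(ab-ba)v$ of linear
extensions in which $a,b$ are not linked and $uab$ has length at most $k$. Two
linear extensions are connected by adjacent exchanges of pairs that they order
differently. Hence
\begin{equation}\label{eq.quotient}
 \C\L(P)/J_k=\bigoplus_{I}\C\Omega(I)\otimes\C\L(P\setminus I),
\end{equation}
where $I$ runs over the lower sets of size $k$.

\begin{lem}\label{lem.key}
Let $u(ab-ba)v$ be as above, with $uab$ of length $k$. If $i$ occurs in $v$,
then $\prom_i$ maps this vector to $u(ab-ba)(v\prom_i)$. Otherwise $\prom_i$
maps it into $J_{k-1}$.
\end{lem}

\begin{proof}
The first claim is clear, and for $i\in\{a,b\}$ the image is zero. Let $i$
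occur in $u$, and write $u\prom_i=u'c$. The letter $c$ lies below at most one
of $a,b$. If it lies below neither, then $\tau_{k-2}\tau_{k-1}$ turns
$c(ab-ba)$ into $(ab-ba)c$. If, say, $c\prec a$, the result is $(cb-bc)a$. Here
$b,c$ are not linked, since a lower bound of $c$ is one of $a$. The remaining
$\tau_j$ do not touch the first $k-1$ positions.
\end{proof}

Thus each $J_k$ is stable under the $\prom_i$, and $\C\L(P)/J_n=\C\Omega(P)$.
So the $\prom_i$ act on $\Omega(P)$. We write $\overline M_P$ for the operator
induced by $M_P$ on $\C\Omega(P)$.

\subsection{The forest of blocks}
A \textbf{block} is a connected component of $\Gamma(P)$. For a block $C$, let
$\Omega_C$ be the set of orientations of the edges of $\Gamma(P)$ inside $C$
that are induced by $\L(C)$. For distinct blocks $B,C$, let $U_{B,C}$ be the
set of elements of $C$ lying above some element of $B$. Write $B<C$ if
$U_{B,C}\neq\emptyset$. For nonempty $U\subseteq C$ and $\sigma\in\L(C)$, put
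$\sigma\partial_U=\sigma\prom_j$, where $j$ is the first letter of $\sigma$ in
$U$. Note that $\partial_C=\partial$.

\begin{lem}\label{lem.blocks}\leavevmode
\begin{enumerate}[\rm(a)]
\item Each element of $U_{B,C}$ lies above all of $B$. The relation $<$ makes
the blocks into a rooted forest, and $U_{B,D}=U_{C,D}$ whenever $B<C<D$.
\item We have $\Omega(P)=\prod_C\Omega_C$. For $i\in B$, the map $\prom_i$ acts
on the factor $\Omega_C$ as $\prom_i$ if $C=B$, as $\partial_{U_{B,C}}$ if
$C>B$, and trivially otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $b\prec c$ with $b\in B$ and $c\notin B$, and let $a$ be a neighbor of
$b$ in $\Gamma(P)$. Then $a,c$ are linked and lie in different blocks, so they
are comparable. As $b\not\prec a$, we get $a\prec c$. By connectivity, $c$ lies
above all of $B$. It follows that $<$ is a strict partial order.

Let $C,D$ be distinct blocks above $B$. Any $c\in U_{B,C}$ and $d\in U_{B,D}$
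are linked, hence comparable. So $C,D$ are comparable, and the blocks form a
rooted forest. If $C<D$, then necessarily $c\prec d$, so that
$U_{B,D}\subseteq U_{C,D}$. The other inclusion holds by transitivity.

(b) Arbitrary linear extensions of the blocks can be concatenated along a
linear extension of the forest. This gives the product decomposition. It
remains to compute $(\pi\prom_i)|_C$.

If $C\not\ge B$, the promotion chain misses $C$. Let $C=B$. If the chain leaves
$C$, it does so for an element above all of $C$. Hence its part in $C$ is the
promotion chain of $i$ in $\pi|_C$, and the last element of that part moves
behind the rest of $C$. So $(\pi\prom_i)|_C=(\pi|_C)\prom_i$.

Let $C>B$, and let $j$ be the last element of the chain in a block below $C$.
By (a), $j$ lies below all of $U_{B,C}$, so the chain has a next element $j'$,
in a block $D\ge C$. If $D>C$, then $j'\in U_{B,D}=U_{C,D}$ comes after all of
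$C$, which contradicts the choice of $j'$. So $j'$ is the first letter of
$U_{B,C}$, and we conclude as in the case $C=B$.
\end{proof}

A nonempty poset is \textbf{indecomposable} if it is not an ordinal sum of two
nonempty posets, that is, if its incomparability graph is connected. If a block
$C$ has a lower bound in $P$, then all its pairs are linked, so $C$ is
indecomposable and $\Omega_C=\L(C)$. A poset is \textbf{series-parallel} if it
is built from points by $+$ and $\oplus$. This property passes to subsets.

\begin{lem}\label{lem.sp}
Let $P$ be series-parallel or have a least element. Then $U_{B,C}=C$ whenever
$B<C$, and every block has a lower bound.
\end{lem}

\begin{proof}
The blocks of $P_1+P_2$ are those of $P_1$ and $P_2$. For $P_1\neq\emptyset$,
the blocks of $P_1\oplus P_2$ are those of $P_1$ and the indecomposable ordinal
summands of $P_2$. The first claim follows by induction. Minimal elements of
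$P$ are isolated in $\Gamma(P)$, so a block with more than one element lies
above another block. This gives the second claim.
\end{proof}

\section{Eigenvalues for arbitrary posets}\label{sec.main}

\subsection{Main results}
For a nonempty poset $X$, put
\begin{equation}\label{eq.d}
 g(X)=\sum_{m\text{ maximal}}o(X-m)-o(X),\qquad
 d(X)=\sum\prod_{j=1}^r g(I_j\setminus I_{j-1}),
\end{equation}
where the last sum runs over all chains
$\emptyset=I_0\subsetneq\dots\subsetneq I_r=X$ of lower sets. Let
$d(\emptyset)=1$. The \textbf{derangement number} of an upper set $S$ of $P$ is
$d_S=d(P\setminus S)$. We regard $\C\L(S)$ and $\C\Omega(S)$ as modules for all
the $\prom_i$, $i\in P$, by letting $\prom_i$ act as zero for $i\notin S$. For
$S=\emptyset$ these modules have dimension one.

\begin{thm}\label{thm.main}
For every finite poset $P$, the module $\C\L(P)$ has a filtration whose
quotients are the modules $\C\Omega(S)$, each taken $d_S$ times. In particular,
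\[
 \det(\lambda-M_P)=\prod_{S\text{ upper set in }P}
 \det(\lambda-\overline M_S)^{d_S}.
\]
\end{thm}

Comparing degrees gives
\begin{equation}\label{eq.recursion}
 e(P)=\sum_{I\text{ lower set in }P}d(I)\,o(P\setminus I).
\end{equation}
For a rooted forest, every $\Omega(S)$ is a point and $\overline M_S=x_S$.
Then~\eqref{eq.recursion} is the recursion defining Brown's derangement
numbers, and we recover~\eqref{eq.AKS}, which is~\cite[Theorem 5.2]{AKS1}.

For a block $C$ whose children in the forest are $B_1,\dots,B_r$, let
\[
 \chi_C(\lambda;y_1,\dots,y_r)=\det\Bigl(\lambda-\sum_{i\in C}x_i\prom_i
 -\sum_{j=1}^r y_j\partial_{U_{B_j,C}}\Bigr)\quad\text{on }\C\Omega_C.
\]
Since each operator here comes from a self-map of $\Omega_C$, one root is
$x_C+y_1+\dots+y_r$.

\begin{thm}\label{thm.blocks}
Let $S$ be any finite poset. Going up its forest of blocks, choose for each
block $C$ a root $\mu_C$ of $\chi_C(\lambda;\mu_{B_1},\dots,\mu_{B_r})$, and
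then add the $\mu_C$ over the maximal blocks. The resulting sums, with roots
counted by multiplicity, are the eigenvalues of $\overline M_S$. One of them is
$x_S$.
\end{thm}

For a block with two elements, the second root of $\chi_C$ is minus the sum of
those $y_j$ with $U_{B_j,C}=C$. The posets of~\cite{PS} have no larger blocks,
which accounts for their linear eigenvalues.

\begin{eg}\label{eg.N}
Let $N$ be the poset with covers $1\prec3$, $1\prec4$, $2\prec3$. Its blocks
are $\{1\}$, $\{2\}$, $\{3,4\}$, so $\overline M_N$ has eigenvalues $x_N$ and
$-x_1$. The other upper sets with $d_S\ne0$ are $\{3,4\}$, $\{3\}$,
$\emptyset$, all with $d_S=1$. They contribute $x_3+x_4$, $x_3$, $0$. This
explains the spectrum observed in~\cite[Section 7]{AKS1}.

Next let $1,2$ lie below $3,5$, and let $3\prec4$. Now $\{3,4,5\}$ is a block.
The eigenvalues are $x_P$, $x_3+x_4+x_5$, $x_4$, $0$, and the roots of
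$\lambda^2+(y-x_4)\lambda+y(y+x_3)$ with $y=x_1+x_2$.
\end{eg}

Let $V_Q\subset\C\L(Q)$ be the space of vectors with coefficient sum zero. For
an antichain $T$, let $\sgn_T$ be the alternating sum of its orderings, defined
up to sign. The \textbf{layers} of $Q$ are the nonzero quotients of the chain
$0\subseteq V_Q\subset\C\L(Q)$, in which we insert the line $\C\sgn_Q$ if $Q$
is an antichain of even size.

\begin{thm}\label{thm.composition}
Let $P$ be series-parallel or have a least element. Choose an upper set $S$
with $d_S>0$, and a layer $W_C$ of each block $C$ of $S$. Then the subquotient
$\bigotimes_C W_C$ of $\C\Omega(S)$ is simple. Listing each of these modules
$d_S$ times gives the composition factors of $\C\L(P)$.
\end{thm}

We say that the eigenvalues are \textbf{expressible by radicals} if
$\det(\lambda-M_P)$ has a solvable Galois group over $\C(x_i:i\in P)$.

\begin{thm}\label{thm.radicals}
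Let $P$ be a finite poset. If $|\Omega_C|\le5$ for every block $C$, then the
eigenvalues of $M_P$ are expressible by radicals. If some block with a lower
bound has $|\Omega_C|\ge6$, then they are not. Hence, if $P$ is series-parallel
or has a least element, they are expressible by radicals if and only if every
block has at most five linear extensions.
\end{thm}

Finally, let $X$ be a rooted forest of size $r$. For a maximal element $m$,
define $D_m\colon\C\L(X)\to\C\L(X-m)$ by
$\pi D_m=\sum_{i\preceq m}x_i(\pi\prom_i)|_{X-m}$. For an upper set $T$, fix
$t_1\cdots t_s\in\L(T)$ and put $D_T=D_{t_s}\cdots D_{t_1}$. Let
$K(X)=\ker M_X$ and
\[
 w_X=\sum_{\pi\in\L(X)}\frac{\pi}{\prod_{j}(x_{\pi_1}+\dots+x_{\pi_j})},\qquad
 \overline w_X=\sum_{\pi\in\L(X)}
 \frac{(-1)^r\,\pi}{\prod_{j}(x_{\pi_j}+\dots+x_{\pi_r})}.
\]

\begin{thm}\label{thm.forest}
Let $P$ be a rooted forest and let all $x_i$ be positive. Then $M_P$ is
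diagonalizable. More precisely, $\C\L(P)=\bigoplus_S K(P\setminus S)\,w_S$,
where the summand of the upper set $S$ has dimension $d_S$ and eigenvalue
$x_S$. For $v\in\C\L(P)$ and $k\ge0$,
\[
 vM_P^k=\sum_{S\subseteq T\text{ upper sets}}
 x_S^k\,(vD_T)\,\overline w_{T\setminus S}\,w_S.
\]
\end{thm}

\subsection{Proofs of Theorems~\ref{thm.main} and~\ref{thm.blocks}}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Consider $0=J_0\subseteq\dots\subseteq J_n\subset\C\L(P)$, whose top quotient
is $\C\Omega(P)$. The space $J_k/J_{k-1}$ is the kernel of
$\C\L(P)/J_{k-1}\to\C\L(P)/J_k$. By~\eqref{eq.quotient} it equals
$\bigoplus_{|I|=k}Z_I\otimes\C\L(P\setminus I)$, where $Z_I$ is the kernel of
the surjection
\[
 \bigoplus_{m\text{ maximal in }I}\C\Omega(I-m)\longrightarrow\C\Omega(I)
\]
given by appending $m$. So $\dim Z_I=g(I)$. By Lemma~\ref{lem.key}, $\prom_i$
acts on $Z_I\otimes\C\L(P\setminus I)$ as zero if $i\in I$, and as
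$1\otimes\prom_i$ otherwise. This summand therefore consists of $g(I)$ copies
of $\C\L(P\setminus I)$. The theorem follows by induction on $n$,
because~\eqref{eq.d} gives $d(X)=\sum_{I\ne\emptyset}g(I)\,d(X\setminus I)$ for
$X\neq\emptyset$, the sum being over lower sets of $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.blocks}]
Let $A_C$ be the operator $\sum_{B\le C}\sum_{i\in B}x_i\prom_i$ on
$\bigotimes_{B\le C}\C\Omega_B$. By Lemma~\ref{lem.blocks},
\[
 A_C=\sum_{i\in C}x_i\prom_i\otimes1+
 \sum_{j=1}^r\partial_{U_{B_j,C}}\otimes A_{B_j},
\]
where the $A_{B_j}$ act on different tensor factors. Put each $A_{B_j}$ in
triangular form. Then $A_C$ is block triangular, and its diagonal blocks have
characteristic polynomials $\chi_C(\lambda;\mu_{B_1},\dots,\mu_{B_r})$, with
$\mu_{B_j}$ running over the eigenvalues of $A_{B_j}$. Lastly, $\overline M_S$
is the sum of the $A_C$ over the maximal blocks, and these again act on
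different tensor factors.
\end{proof}

\section{Composition factors}\label{sec.composition}

We first treat a single block $Q$. A \textbf{submodule} of $\C\L(Q)$ will now
mean a subspace stable under all $\prom_i$ and also under $\partial$, hence
under $\partial^{-1}$. By Lemma~\ref{lem.basic}(c), this notion is the same for
$Q$ and $Q^*$. Write $R_z=R|_{Q-z}$. If $R$ is a submodule and $m$ is maximal,
Lemma~\ref{lem.basic}(a) shows that $R_m$ is a submodule of $\C\L(Q-m)$ and
that $R_m\,m\subseteq R$. The dual statement holds for minimal elements.

Deleting a letter $t$ from $\sgn_T$ gives $0$ if $|T|$ is even, and
$\pm\sgn_{T-t}$ if $|T|$ is odd. In the even case also
$\sgn_T\partial=-\sgn_T$, so $\C\sgn_T$ is a submodule.

\begin{prop}\label{prop.simple}
Let $Q$ be indecomposable and let $R$ be a nonzero submodule of $V_Q$. Then
$R=V_Q$, or $Q$ is an antichain of even size and $R=\C\sgn_Q$.
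\end{prop}

\subsection{Subspaces with vanishing restrictions}
Let $m$ be maximal and $\sigma\in\L(Q-m)$. Put $\sigma\gamma_m=\sigma\prom_c$,
where $c$ is the last letter of $\sigma$ below $m$. If there is no such letter,
put $\sigma\gamma_m=\sigma\partial$.

\begin{lem}\label{lem.compare}
Let $\rho\in\L(Q)$. If $\rho\partial=\sigma m$, then
$(\rho|_{Q-m})\partial=\sigma\gamma_m$. If $\rho\partial$ does not end in $m$,
then $(\rho|_{Q-m})\partial=(\rho\partial)|_{Q-m}$.
\end{lem}

\begin{proof}
Write $\rho=pmq$. If $p$ is empty or the last letter of $p\partial$ is below
$m$, then $\rho\partial=(p\partial)qm$ and
$(pq)\partial=((p\partial)q)\gamma_m$. Otherwise that letter passes $m$, and
the promotion continues as it does in $pq$.
\end{proof}

\begin{lem}\label{lem.socle}
Let $Q\ne\emptyset$, and let $R\subseteq\C\L(Q)$ be a nonzero $\partial$-stable
subspace with $R_m=0$ for all maximal $m$. Then $Q=Q'\oplus T$, where $T$ is a
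nonempty antichain of even size, and $R\subseteq\C\L(Q')\sgn_T$.
\end{lem}

\begin{proof}
Write a linear extension as $\pi=pqm$, where $p$ is the shortest prefix
containing all elements strictly below the last letter $m$. Call $qm$ the
\textbf{tail} of $\pi$. Then
\begin{equation}\label{eq.back}
 \pi\partial^{-1}=(p\partial^{-1})\,m\,q.
\end{equation}
Let $X$ be the union of the supports of the vectors in $R$. It is stable under
$\partial^{\pm1}$. We claim:
\begin{itemize}
\item[$(*)$] Let $pqm\in X$ have tail $qm$. If $p$ is nonempty, its last letter
lies below the whole tail. Moreover, in each $v\in R$ all the words
$p(q\partial^j)m$, $j\in\mathbb Z$, have the same coefficient.
\end{itemize}
Write $v\in R$ as $\sum_m v^{(m)}m$. Lemma~\ref{lem.compare}, applied to
$v\partial^{-1}\in R$, gives $0=v|_{Q-m}-v^{(m)}+v^{(m)}\gamma_m$. So
$\gamma_m$ fixes $v^{(m)}$. Hence $v^{(m)}$ is supported on the cycles of
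$\gamma_m$ and is constant on each. This proves $(*)$ if $p$ is empty. Now let
$p$ end in $c$. The position of the last letter below $m$ never decreases under
$\gamma_m$, and it increases if $q$ starts with a letter not above $c$. On a
cycle this cannot happen, so $(pq)\gamma_m=p(q\partial)$. Iterating and using
Lemma~\ref{lem.basic}(b) gives $(*)$.

Let $k$ be the least length of a tail in $X$. A word with tail $m$ is
determined by its restriction to $Q-m$, so $k\ge2$. Take $\pi=pqm\in X$ with a
tail of length $k$, and let $T$ be the set of letters of that tail.
By~\eqref{eq.back} and the choice of $k$, the last letter $m'$ of $q$ is
minimal in $T$. The same holds for each $q\partial^j$ by $(*)$, so every
maximal element of $T-m$ is minimal in $T$. Thus $T$ is an antichain. Being an
upper set, it consists of maximal elements of $Q$.

We show that the tail of $\pi'=\pi\partial^{-1}$ also has length $k$. Otherwise
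$\pi'=p'\,r\,t\,m'$ has tail $rtm'$, where $t$ is an ordering of $T-m'$ and $r$
is nonempty. Let $c$ be the last letter of $p=(p'r)\partial$. By $(*)$, the
elements strictly above $c$ are exactly those of $T$. Since $c\prec m'$, the
letter $c$ is not in $r$, so it is also the last letter of $p'\partial$. Now
\[
 \pi''=p'\,((rt)\partial^{-1})\,m'
\]
lies in $X$ by $(*)$. When $\pi''$ is promoted, $c$ leaves $p'$ and slides up
to the first letter $t_1$ of $T$, which then goes to the end. Applying $(*)$ to
$\pi''\partial$, we see that all letters after $t_1$ in $\pi''$ lie in $T$. So
in the computation of $(rt)\partial^{-1}$, the last letter of $t$ does not pass
the last letter of $r$, and therefore lies above it. But then
$\pi'\partial^{-1}=(p'\partial^{-1})m'rt\in X$ has tail $t$, of length $k-1$.
This is a contradiction.

By iteration, each $\pi\partial^{-j}$ consists of $p\partial^{-j}$ followed by
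a tail on $T$. By $(*)$ and Lemma~\ref{lem.basic}(b), every maximal element of
$Q'=Q\setminus T$ lies below all of $T$. Thus $Q=Q'\oplus T$.

Now $\partial$ promotes the $Q'$-part and rotates the last $k$ positions. By
$(*)$, each $v\in R$ is fixed by the cycle on the first $k-1$ of these
positions, hence by its conjugates under rotation. For $k\ge3$, two consecutive
conjugates differ by a $3$-cycle on cyclically consecutive positions. So $v$ is
fixed by the alternating group, and this is trivially true for $k=2$. Therefore
$v=u_1\Sigma_T+u_2\sgn_T$, where $\Sigma_T$ is the sum of all orderings of $T$.
Deleting a letter of $T$ shows that $u_1=0$, and that $u_2=0$ if $k$ is odd.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.simple}}
We use induction on $n=|Q|$. The cases $n\le2$ are trivial, so let $n\ge3$.
Call a maximal or minimal element $z$ \textbf{removable} if $Q-z$ is
indecomposable.

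Suppose first that $R_z=V_{Q-z}$ for some removable $z$. By duality we may
assume that $z=m$ is maximal. Call two words equivalent if their difference
lies in $R$. This relation is preserved by $\partial^{\pm1}$ and the $\prom_i$.
All words ending in $m$ lie in one class $E$, and a word with $j$ letters after
$m$ lies in $E\partial^j$. So $R=V_Q$ will follow from $E\partial=E$. The
indecomposable poset $Q-m$ has two maximal elements $a\neq b$. If $a\prec m$,
then both $uam$ and $(uam)\partial^{-1}$ end in $m$, so $E\partial=E$. The same
holds if $b\prec m$. Otherwise $a,b,m$ are maximal in $Q$. Applying $\prom_a$
to the equivalent words $uamb$ and $ubma$ gives $umba$ and $ubma$. Hence
$E\partial^2=E\partial$, and again $E\partial=E$.

By induction we may now assume, for each removable $z$, that
\begin{equation}\label{eq.small}
 R_z=0,\quad\text{or}\quad R_z=\C\sgn_{Q-z}\text{ with $Q-z$ an antichain of
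 even size}\ge4.
\end{equation}
If $R_m=0$ for all maximal $m$, we are done by Lemma~\ref{lem.socle}. Otherwise
choose a maximal $m$ with $R_m\ne0$, removable if possible. We derive a
contradiction.

We claim that $Q-m=Q'\oplus T$ for a nonempty antichain $T$ of even size, and
that $R_m\subseteq\C\L(Q')\sgn_T$. For removable $m$ this is~\eqref{eq.small},
with $Q'=\emptyset$. Otherwise write $Q-m=Q_1\oplus\dots\oplus Q_r$ with
$r\ge2$ indecomposable summands. As $Q$ is indecomposable, $m$ is incomparable
to some element of each $Q_j$, and hence to all of $Q_r$. It follows that each
maximal element $m'$ of $Q-m$ is maximal and removable in $Q$. So $R_{m'}=0$ by
the choice of $m$, and Lemma~\ref{lem.socle} applied to $R_m$ proves the claim.

Thus $R$ contains some $v=u\,\sgn_T\,m$ with $u\neq0$. Let $T_0$ be the set of
elements of $T$ incomparable to $m$. It is nonempty because $Q$ has no greatest
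element. By Lemma~\ref{lem.basic}(a),
\[
 v\partial=-(u\partial)\Bigl(\sgn_T\,m+\sum_{t\in T_0}\pm\sgn_{T-t}\,(mt-tm)
 \Bigr).
\]
Choose $a\in T$ with $T_0-a\ne\emptyset$. Then
\[
 (v\partial)|_{Q-a}=(u\partial)\sum_{t\in T_0-a}\pm\sgn_{T-t-a}\,(mt-tm)
\]
is a nonzero vector of $R_a$ in which $m$ occupies only the last two positions.
If $m$ is not removable, we saw that $R_a=0$, a contradiction. If $m$ is
removable, then $a$ is minimal, and it is removable because $Q-a$ has an
isolated point. This contradicts~\eqref{eq.small}. \qed

\subsection{Proof of Theorem~\ref{thm.composition}}
If $P$ has a least element, then $o(P)=e(P)$, so $d_S=0$ for $S\ne P$
by~\eqref{eq.recursion}. In both cases, Lemma~\ref{lem.sp} therefore applies to
$S$. So $\C\Omega(S)=\bigotimes_C\C\L(C)$, and elements of blocks below $C$ act
on the factor $\C\L(C)$ as $\partial$. This module has a filtration with
quotients $\bigotimes_CW_C$. By Theorem~\ref{thm.main}, only their simplicity
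is left to prove.

Call a module $Y$ \textbf{saturated} if, for all large $\ell$, the products of
exactly $\ell$ generators span $\End_\C(Y)$. Such a module is simple. A tensor
product of saturated modules, with separate generators for each factor, is
saturated. So it suffices to show, by induction, that
$Y_C=\bigotimes_{B\le C}W_B$ is saturated for the generators $\prom_i$ with
$i\in B\le C$.

A leaf of the forest is a point, which acts as $1$. For any other block,
$Y_C=W_C\otimes Y$, where $Y$ is the product over the children and is
saturated. The generators act as $\prom_i\otimes1$ for $i\in C$, and as
$\partial\otimes\prom_i$ otherwise. If $\dim W_C=1$, then $\partial$ acts on
$W_C$ as $\pm1$ and we are done.

Let $\dim W_C\ge2$. For some maximal $m\in C$, the idempotent $\prom_m$ is
nonzero on $W_C$. For $V_C$ this follows from Lemma~\ref{lem.socle}, and for
$V_C/\C\sgn_C$ it follows from $V_C\prom_m=V_{C-m}\,m$. By
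Proposition~\ref{prop.simple} and Burnside's theorem, the words in $\partial$
and the $\prom_i$, $i\in C$, span the simple algebra $\End_\C(W_C)$. So for
fixed large $\ell$, this algebra is spanned by finitely many words containing
the nonzero factor $\prom_m\partial^\ell$. By repeating $\prom_m$, we can give
all of them any sufficiently large common length. In such a word $\theta$,
replace the letters $\partial$ in all possible ways by generators from below
$C$. The resulting products span $\theta\otimes\End_\C(Y)$. Hence $Y_C$ is
saturated. \qed

\section{Solvability by radicals}\label{sec.radicals}

For a nonempty poset $Q$, define the homogeneous polynomial $\Phi_Q$, monic of
degree $e(Q)-1$ in $\lambda$, by
\[
 \det(\lambda-y\partial-M_Q)=(\lambda-y-x_Q)\,\Phi_Q(\lambda,y).
\]
Let $\Gal(Q)$ be its Galois group over $\C(y,x_i:i\in Q)$. Multiplying the
operator by $\partial^{-1}$ and using Lemma~\ref{lem.basic}(c), we obtain
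\begin{equation}\label{eq.dual}
 \Phi_Q(\lambda,y)=\det(\partial)\,\Phi_{Q^*}(-y,-\lambda).
\end{equation}
We use a standard fact on decomposition groups. Let $F$ be a field of
characteristic zero, and let $f\in F[s,\lambda]$ with $f_0=f|_{s=0}\ne0$. Then
the Galois group of $f_0$ over $F$ is a quotient of a subgroup of the Galois
group of $f$ over $F(s)$. If $f_0$ is separable, this subgroup acts on some set
of $\deg f_0$ roots of $f$ as it does on the roots of $f_0$.

\subsection{Deleting an element}

\begin{lem}\label{lem.limit}
Let $|Q|\ge2$. Substitute $(\lambda,x_z)\mapsto(\lambda+t,t)$ for a maximal
element $z$, or $(y,x_z)\mapsto(y-t,t)$ for a minimal element $z$. Then the
leading coefficient of $\Phi_Q$ in $t$ is $\pm\Phi_{Q-z}$. Consequently,
$\Gal(Q')$ is a subquotient of $\Gal(Q)$ for every nonempty convex subset $Q'$.
\end{lem}

\begin{proof}
By~\eqref{eq.dual} we may take $z$ maximal. The operator becomes
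$t(1-\prom_z)+A$ with $A=\lambda-y\partial-\sum_{i\ne z}x_i\prom_i$. As
$\prom_z$ is idempotent, the coefficient of $t^{e(Q)-e(Q-z)}$ in the
determinant is the determinant of $A\prom_z$ on the image of $\prom_z$, and no
higher power occurs. By Lemma~\ref{lem.basic}(a), this coefficient is
$\det(\lambda-y\partial-M_{Q-z})$. For the last claim, put $s=1/t$ and note
that $Q'$ is reached by deleting maximal and minimal elements one at a time.
\end{proof}

\begin{lem}\label{lem.irreducible}
Suppose that $m$ is the only element strictly above some $c\in Q$. If
$\Phi_{Q-m}$ is irreducible, then so is $\Phi_Q$.
\end{lem}

\begin{proof}
Define a map $\nu$ on $\L(Q)$ by $\rho\nu=((\rho|_{Q-m})\partial)m$ if
$\rho\partial$ ends in $m$, and $\rho\nu=\rho\partial$ otherwise. Then $\nu$
agrees with $\partial$ modulo the image of $\prom_m$. By
Lemma~\ref{lem.compare}, $(\rho\nu)|_{Q-m}=(\rho|_{Q-m})\partial$ for all
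$\rho$. So $\nu$ preserves $\ker\prom_m$, and there it equals
$\partial(1-\prom_m)$.

Two words with the same restriction $\sigma$ to $Q-m$ have the same image under
$\nu^j$ once $\sigma\partial^j$ ends in $c$. This occurs for some $j$ by
Lemma~\ref{lem.basic}(b). Hence $\nu$ is nilpotent on $\ker\prom_m$, and the
leading coefficient in $t$ of $\det(\lambda-\partial-t\prom_m)$ is
$\pm\lambda^{e(Q)-e(Q-m)}$. So as $t\to\infty$, exactly $e(Q)-e(Q-m)$
eigenvalues of $\partial+t\prom_m$ tend to $0$. The other $e(Q-m)$ are
asymptotic to $t$.

Let $\Phi_Q=GH$, with both factors monic in $\lambda$. Make the substitution of
Lemma~\ref{lem.limit} for $m$. One factor, say $H$, then has a constant leading
coefficient in $t$. By homogeneity, $H$ does not vanish when $\lambda=x_m=1$
and all other variables are $0$. Now specialize $H$ at $y=1$, $x_m=t$, and
$x_i=0$ for $i\ne m$. No root is asymptotic to $t$, so all roots tend to $0$.
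The coefficients are polynomials in $t$, so the specialization is
$\lambda^{\deg H}$. At $t=0$ it divides $\det(\lambda-\partial)$. Since
$\partial$ is invertible, $H=1$.
\end{proof}

Let $Q$ be indecomposable of width two with $|Q|\ge3$. It has exactly two
maximal elements $m,m'$. Some maximal element $c$ of $Q-m-m'$ lies below only
one of them, say $m$. Then $Q-m$ is again indecomposable of width two, since a
lower ordinal summand of $Q-m$ would lie below $c$ and hence below $m$. For
$[1]+[1]$ we have $\Phi=\lambda+y$. So Lemma~\ref{lem.irreducible} gives the
following.

\begin{prop}\label{prop.width}
If $Q$ is indecomposable of width two, then $\Phi_Q$ is irreducible.
\end{prop}

\subsection{Proof of Theorem~\ref{thm.radicals}}
Let $A_3$ be the three-element antichain, and let $N$ be as in
Example~\ref{eg.N}. We call the following posets \textbf{critical}:
\begin{enumerate}[(i)]
\item $A_3$, $[2]+[2]$, and $[5]+[1]$;
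\item the indecomposable posets of width two with seven or eight linear
extensions which become $N$ after deleting a maximal or minimal element.
\end{enumerate}

\begin{lem}\label{lem.list}
An indecomposable poset $Q$ with $e(Q)\ge6$ has a critical convex subset.
\end{lem}

\begin{proof}
Let $Q$ be indecomposable with $|Q|\ge2$ and no critical convex subset. We show
by induction that $Q$ is $N$ or $[k]+[1]$ with $k\le4$, so that $e(Q)\le5$.
Antichains are convex, so $Q$ has width two. Let $|Q|\ge3$ and choose $m$ as
before Proposition~\ref{prop.width}. It lies above exactly one of the two
maximal elements of $Q-m$.

Let $Q-m$ consist of a chain $a_1\prec\dots\prec a_k$ and a point $b$. If
$m\succ a_k$, then $Q=[k+1]+[1]$, and $k+1\le4$ since $[5]+[1]$ is critical.
Otherwise $m\succ b$. If $k=1$, then $Q=[2]+[1]$. If $k\ge2$, then
$m\succ a_{k-1}$, as otherwise $\{a_{k-1},a_k,b,m\}$ is a convex $[2]+[2]$. For
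$k=2$ this gives $N$. For $k\ge3$, the upper set $\{a_{k-2},a_{k-1},a_k,b,m\}$
has seven linear extensions and is critical.

Let $Q-m=N$. If $m\succ3$, then $e(Q)=7$. If $m\succ4$ and $m\succ2$, then
$e(Q)=8$. Otherwise $\{2,3,4,m\}$ is a convex $[2]+[2]$. All three cases are
excluded.
\end{proof}

\begin{lem}\label{lem.critical}
If $Q$ is critical, then $\Gal(Q)$ is not solvable.
\end{lem}

\begin{proof}
Put $y=1$, give weight $t$ to one maximal element (the element $4$ in $N$), and
give weight $0$ to the others. Expanding the determinants yields
\begin{align*}
 \Phi_N&=(\lambda^3-1)(\lambda+1)-t\lambda^3,\\
 \Phi_{[2]+[2]}&=(\lambda^4-1)(\lambda+1)-t\lambda^2(2\lambda-1)(\lambda+1)
   +t^2\lambda^3,\\
 \Phi_{A_3}&=(\lambda^2+\lambda+1)\bigl(\lambda^3-1-t(\lambda^2-\lambda+1)\bigr).
\end{align*}
As $t\to\infty$, the first polynomial has roots of order $t^{-1/3}$ and the
second has roots of order $t^{-2/3}$. The third has an irreducible cubic
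factor. So $3$ divides the order of $\Gal(Q)$ for these three posets. The same
holds for $[5]+[1]$, by Lemma~\ref{lem.limit} and Proposition~\ref{prop.width}
applied to its convex subset $[3]+[1]$.

Next we show that $\Phi_{A_3}$ is irreducible. By the formula above, it has
exactly one irreducible factor of degree at least three. The cofactor $H$ is
therefore symmetric in the three weights, and it specializes to a divisor of
$\lambda^2+\lambda+1$. So the sum of the roots of $H$, a linear form, does not
involve the weights. If $y=1$ and all three weights equal $t$, then
\[
 \Phi_{A_3}=(\lambda-1-t)\bigl(\lambda^2+\lambda+1-t(\lambda-1)\bigr)^2,
\]
and the roots of each irreducible factor sum to $t\pm1$. Hence $H=1$.

So $\Gal(Q)$ is transitive for all critical $Q$. A solvable transitive group of
prime degree $p$ has order dividing $p(p-1)$. This settles (i), where the
degree is $5$. The group $\Gal(N)$ is transitive of degree $4$ and has order
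divisible by $3$, so it contains the alternating group. As $12\nmid42$, this
settles degree $7$ in (ii). In degree $6$, a subgroup of $\Gal(Q)$ acts
primitively on four of the roots. An invariant partition would put these four
into one part or into four different parts, so $\Gal(Q)$ is primitive. But a
solvable primitive group has prime power degree.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.radicals}]
Suppose that $|\Omega_C|\le5$ for all blocks of $P$. A block $C'$ of an upper
set lies in a block $C$ of $P$, and $\Omega_C$ maps onto $\Omega_{C'}$. So the
equations in Theorem~\ref{thm.blocks} have degree at most five, and each has a
root in its coefficient field. By Theorem~\ref{thm.main}, all eigenvalues are
found by solving equations of degree at most four.

Suppose that $z$ is a lower bound of a block $C$ with $|\Omega_C|\ge6$. Then
$C$ is indecomposable, $\Omega_C=\L(C)$, and $z\notin C$. Set the weights
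outside $C\cup\{z\}$ to zero. By Lemma~\ref{lem.blocks}, $M_P$ acts on the
quotient $\C\L(C)$ as $x_z\partial+M_C$. So $\Gal(C)$ is a subquotient of the
Galois group of $\det(\lambda-M_P)$. It is not solvable by
Lemmas~\ref{lem.limit}, \ref{lem.list}, and~\ref{lem.critical}. The last
statement follows from Lemma~\ref{lem.sp}.
\end{proof}

In a Young diagram with at least two rows and two columns, the cells other than
the least one and the greatest one (if any) form a single block. This gives the
criterion for Young diagrams stated in the introduction.

\section{Eigenvectors for rooted forests}\label{sec.forest}

For a rooted forest $X$ we have
\begin{equation}\label{eq.D}
 vM_X=\sum_{m\text{ maximal}}(vD_m)\,m,
\end{equation}
so $K(X)$ is the common kernel of the $D_m$.

\begin{lem}\label{lem.kernel}
For every rooted forest $X$ and all weights, $\dim K(X)\ge d(X)$.
\end{lem}

\begin{proof}
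For $i\preceq m$, the map $\pi\mapsto(\pi\prom_i)|_{X-m}$ deletes the place of
$i$ and rewrites only letters in the tree of $m$, by a rule that ignores the
other trees. Hence $D_mD_{m'}=D_{m'}D_m$ for distinct maximal elements $m,m'$.
For a set $A$ of maximal elements, put
\[
 K_A(X)=\bigcap_{m\in A}\ker D_m,\qquad
 \kappa_A(X)=\sum_{A'\subseteq A}(-1)^{|A'|}e(X\setminus A').
\]
For $m\in A$, commutativity gives
\begin{equation}\label{eq.K}
 K_A(X)=\ker\bigl(D_m\colon K_{A-m}(X)\to K_{A-m}(X-m)\bigr).
\end{equation}
We show by induction on $|A|$ that $\dim K_A(X)=\kappa_A(X)$ for generic
weights. The inequality $\ge$ follows from~\eqref{eq.K}. Since the dimension of
a kernel is smallest at generic weights, it remains to find one choice of
weights with equality. Take weight $1$ on $A$ and $0$ elsewhere. Then $D_m$
just deletes $m$, for each $m\in A$. The map in~\eqref{eq.K} is onto, for $A$
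and for its subsets, because appending $m$ is a section. This gives equality.

Thus $\dim K_A(X)\ge\kappa_A(X)$ for all weights. If $A$ consists of all
maximal elements, then $\kappa_A(X)=d(X)$ by M\"obius inversion
of~\eqref{eq.recursion} in the lattice of lower sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.forest}]
The formula for the stationary distribution~\cite[Theorem 4.5]{AKS1} says that
$w_SM_S=x_Sw_S$. Let $u\in K(P\setminus S)$ and $h=|P\setminus S|$. If $h>0$,
the terms of $(uw_S)M_P$ with $i\notin S$ add up to
$((uM_{P\setminus S})w_S)\tau_h\cdots\tau_{n-1}=0$. Hence
\[
 (uw_S)M_P=x_S\,uw_S=\sum_{m\text{ maximal in }S}u\,w_{S-m}\,m.
\]
By~\eqref{eq.D}, $(uw_S)D_m$ equals $uw_{S-m}$ if $m\in S$, and $0$ otherwise.
So a vector $v=\sum_Su_Sw_S$ with $u_S\in K(P\setminus S)$ satisfies
\begin{equation}\label{eq.triangular}
 vD_T=\sum_{S\supseteq T}u_S\,w_{S\setminus T}
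\end{equation}
for every upper set $T$.

For $X$ of size $r\geq1$, we have $\sum_I\overline w_Iw_{X\setminus I}=0$,
where $I$ runs over the lower sets. Indeed, put
$s_j=x_{\pi_1}+\dots+x_{\pi_j}$ for $0\le j\le r$. The coefficient of $\pi$ is
$\sum_j\prod_{l\ne j}(s_l-s_j)^{-1}$, which vanishes by partial fractions. So
the unitriangular matrices $(w_{S\setminus T})_{S\supseteq T}$ and
$(\overline w_{S\setminus T})_{S\supseteq T}$, whose entries are multiplied by
concatenation, are mutually inverse. Now~\eqref{eq.triangular} gives
\[
 u_S=\sum_{T\supseteq S}(vD_T)\,\overline w_{T\setminus S}.
\]
In particular, the sum of the spaces $K(P\setminus S)w_S$ is direct. By
Lemma~\ref{lem.kernel} and~\eqref{eq.recursion}, it is all of $\C\L(P)$, and
the summands have dimensions $d_S$. The formula for $vM_P^k$ follows.
\end{proof}

\begin{rem}
It is remarked in~\cite{PS} that $M_P$ need not be diagonalizable for a forest.
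Among nonnegative weights, this can only happen when some weight is zero, and
then it does happen. If $P=\{1\prec2\}+\{3\}$ and $x_2=0$, then $M_P$ sends
$123-132$ to $x_1(132-312)$, and sends the latter to $0$.

The forest hypothesis cannot be dropped either. Let $P$ have four elements and
covers $1\prec2$, $1\prec3$. Then $d(P)=3$, while the rooted forest $P^*$ has
$d(P^*)=2$. By Lemma~\ref{lem.basic}(c), the kernels of $M_P$ and $M_{P^*}$
have the same dimension. So for all positive weights, the eigenvalue $0$ of
$M_P$ has algebraic multiplicity at least three and geometric multiplicity two.
\end{rem}

\section{Outlook}\label{sec.outlook}

Theorems~\ref{thm.main} and~\ref{thm.blocks} hold for all posets, and one might
expect the same of Theorem~\ref{thm.composition}, with $\Omega_C$ in place of
$\L(C)$. This is false. Let $P$ have the covers
\[
 1\prec3,4,5,\qquad 2\prec5,6,7,\qquad 3\prec7.
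\]
Then $C=\{3,4,5,6,7\}$ is a block without a lower bound, and
$\Omega(P)=\Omega_C$. The vector $123(45-54)(67-76)$ is nonzero in
$\C\Omega(P)$. It is killed by $\prom_4,\dots,\prom_7$. It is also killed by
$\prom_1$ and $\prom_3$, which produce the factor $63-36$, and by $\prom_2$,
which produces $42-24$, since these pairs are not linked. So it spans a proper
submodule of the sum-zero space. In particular, the multiplicity of the
eigenvalue $0$ exceeds $d_\emptyset$. We do not know the composition factors
for general blocks without a lower bound, nor whether the criterion of
Theorem~\ref{thm.radicals} remains necessary for them.

One might also expect every composition factor to contribute an irreducible
polynomial. This fails as well. Let $Q$ be an antichain of even size $k\ge4$.
Then $\partial$ has $(k-1)!$ cycles of length $k$, so $\det(\partial)=1$.
By~\eqref{eq.dual}, $\Phi_Q$ is an even function of $\lambda+y$ for fixed
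$\lambda-y$. The vector $\sgn_Q$ supplies one factor $\lambda+y$, so a second
one divides the characteristic polynomial on the simple module $V_Q/\C\sgn_Q$.
It would be interesting to know whether $\Phi_Q$ is irreducible for all other
indecomposable posets with at least two elements, as it is in width two.

\end{document}
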